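\documentclass[oneside,10pt]{amsart}
\usepackage[a4paper,width=160mm,top=27mm,bottom=27mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\vare}{\varepsilon}
\newcommand{\pt}{\partial}
\newcommand{\FK}{\mathrm{FK}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\wg}{\widehat{\gamma}}
\newcommand{\wY}{\widehat{Y}}
\DeclareMathOperator{\sech}{sech}
\numberwithin{equation}{section}

\begin{document}

\title[Symmetry breaking for the Yamabe problem on $\R^d\times M$]{Symmetry breaking and sharp product inequalities for the Yamabe problem on $\R^d\times M$}
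\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the ground states of the energy-critical stationary nonlinear Schr\"odinger equation on $\R^d\times M$, where $M$ is a closed manifold of dimension $m\geq3$ with a Yamabe metric of positive scalar curvature. Akutagawa, Florit and Petean asked whether the Yamabe constant of such a product can always be computed with functions of the Euclidean variable alone. We show that the answer is negative for every $d\geq1$ and on every $M$ that admits positive scalar curvature. We also find the optimal replacement: the quotient of the two constants has infimum $\big(1-\frac{d}{(m-1)(m+d-2)}\big)^{m/(m+d)}$. The construction shows in addition that the product inequality of Ammann, Dahl and Humbert is sharp. For $d=1$ we obtain counterexamples arbitrarily close to the round sphere in the smooth topology. The main proof combines the semivirial reduction known from waveguide manifolds with two rescaled families of variational problems.
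\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Background and motivation}
This paper concerns the stationary nonlinear Schr\"odinger equation (NLS)
\begin{align}\label{nls}
-\Delta_{x,y}u+\omega u=|u|^{\frac{4}{N-2}}u
\end{align}
on $\R^d_x\times M_y$. Here $\omega>0$, $d\geq1$, $(M,g)$ is a closed connected Riemannian manifold of dimension $m\geq3$, and $N=m+d$. Up to normalization, the ground states of \eqref{nls} are the optimizers of
\begin{align*}
\gamma_\omega:=\inf_{u\in H^1(\R^d\times M)\setminus\{0\}}\frac{\|\nabla_{x,y}u\|_2^2+\omega\|u\|_2^2}{\|u\|_q^2},\qquad q:=\frac{2N}{N-2}.
\end{align*}
We write $\wg_\omega$ for the same infimum over functions that do not depend on $y$. A basic problem on product spaces is to decide when $\gamma_\omega=\wg_\omega$. Questions of this type were studied by Terracini, Tzvetkov and Visciglia \cite{TTV} for mass-subcritical powers. On the waveguide $\R^d\times\T$ they were studied by Luo \cite{Luo} for intercritical powers and by Forcella, Luo and Zhao \cite{FLZ} for combined powers. The picture in these works is that ground states are independent of $y$ at low frequencies and depend on $y$ at high frequencies.

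One particular frequency has a geometric meaning. Put $a_n:=\frac{4(n-1)}{n-2}$. The Yamabe constant of an $n$-dimensional Riemannian manifold $(X,h)$ with scalar curvature $R_h$ is
\[
Y(X,h):=\inf_{\phi\in C_c^\infty(X)\setminus\{0\}}\frac{\int_X\big(a_n|\nabla\phi|^2+R_h\phi^2\big)\,dv_h}{\|\phi\|^2_{2n/(n-2)}}.
\]
A metric on a closed manifold is a \emph{Yamabe metric} if the constants attain this infimum. Its scalar curvature is then constant. If $g$ has constant scalar curvature $R>0$, then
\[
Y(\R^d\times M):=Y(\R^d\times M,dx^2+g)=a_N\gamma_{R/a_N},\qquad\text{and we set}\qquad \wY(\R^d\times M):=a_N\wg_{R/a_N}.
\]
Akutagawa, Florit and Petean \cite{AFP} proved that $Y(\R^d\times M)$ is the limit of $Y(M\times M',g+rg')$ as $r\to\infty$, for every closed $d$-manifold $(M',g')$. They also expressed $\wY(\R^d\times M)$ through a Gagliardo--Nirenberg constant of $\R^d$, and observed that the two constants differ when $g$ has unit volume and $R$ is large. This led them to the following question.

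\begin{question}[{\cite[Section 1]{AFP}}]
Does $Y(\R^d\times M)=\wY(\R^d\times M)$ hold whenever $g$ is a Yamabe metric of positive scalar curvature?
\end{question}

A positive answer would give an exact formula for $Y(\R^d\times M)$ in terms of $Y(M,g)$, and the available evidence pointed in this direction. Petean \cite{Petean} proved the equality for Einstein metrics when $d=1$. Petean and Ruiz \cite{PRstable} showed, in low dimensions and with the help of a numerical computation, that the $y$-independent solution is stable for every Yamabe metric. Lower bounds for Yamabe constants of products, which are needed in the surgery theory of \cite{ADHsurgery,ADHlow}, were obtained in \cite{ADHproduct,PR1,PR2,RV}. For existence and symmetrization results we refer to \cite{Ruiz,Sung}. As far as we know, the Question has not been decided for any $m\geq3$ and $d\geq1$. We decide it for all of them.

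\subsection{Main results}
For a Yamabe metric $g$ of positive scalar curvature define the scale-invariant number
\[
\cR_d(g):=\Big(\frac{Y(\R^d\times M)}{\wY(\R^d\times M)}\Big)^{N/m}\in(0,1].
\]
The Question asks whether $\cR_d(g)=1$. Our results compare $\cR_d(g)$ with
\begin{align}\label{ratio}
\frac{a_N}{a_m}=1-\frac{d}{(m-1)(N-2)}\leq1-\frac{1}{(m-1)^2}.
\end{align}
We begin with what the Yamabe property does imply.

\begin{theorem}[A universal lower bound]\label{thm lower}
Let $g$ be a Yamabe metric with scalar curvature $R>0$ and let $d\geq1$. Then $\gamma_\omega=\wg_\omega$ for all $0<\omega\leq R/a_m$. Consequently $\cR_d(g)\geq a_N/a_m$.
\end{theorem}

This is the easy direction. Its proof is the mixed-norm argument of Ammann, Dahl and Humbert \cite{ADHproduct}, with the sharp Gagliardo--Nirenberg inequality used on the Euclidean factor. The geometric frequency $R/a_N$ is larger than $R/a_m$, and our main result says that this gap cannot be reduced at all.

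\begin{theorem}[Optimal symmetry breaking on every manifold]\label{thm main}
Let $M$ be a closed connected manifold of dimension $m\geq3$ that admits a metric of positive scalar curvature. For every $\eta>0$ there is a Yamabe metric $g$ of positive scalar curvature on $M$ such that
\begin{align}\label{sharp}
\cR_d(g)\leq\frac{a_{m+d}}{a_m}+\eta\qquad\text{for all }d\geq1.
\end{align}
In particular, $M$ carries a Yamabe metric for which $Y(\R^d\times M)<\wY(\R^d\times M)$ for every $d\geq1$.
\end{theorem}

The proof has some features in common with the periodic dependence results of \cite{FLZ}, which build on \cite{TTV,Luo}. As in \cite{FLZ}, the dilations in $x$ are eliminated by the vanishing of the semivirial. Dependence on $y$ is then detected with a separated function $\rho(y)P(x)$, where $\rho$ lives on a part of the compact factor. Finally, two rescaled families of problems are used, each with its own limiting profile.

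One difference is that \cite{FLZ} has a free parameter, the mass or the frequency, whereas our frequency is fixed by the metric. The small parameters must therefore be built into $g$, and $g$ must remain a global minimizer in its conformal class. Our first family consists of connected sums $M\#X$ with shrinking necks, as in \cite{Kobayashi,Joyce}. Its limiting profile is the scalar-flat metric given by a Green function of $X$. In the second family this Green function tends to a constant. We obtain Yamabe metrics whose Sobolev inequality is almost attained by a function close to the indicator of a small set. The energy of that function is almost purely kinetic, and kinetic energy has the weight $a_m$ on $M$ but only the weight $a_N$ on the product.

\begin{remark}
Let $g$ be as in the last statement of Theorem \ref{thm main} and let $(M',g')$ be any closed manifold. By \cite[Thm. 1.1]{AFP}, for large $r$ no Yamabe minimizer of $g+rg'$ is a function on $M'$ alone.
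\end{remark}

The same metrics determine the best constant for products of two closed manifolds. In \cite[Thm. 2.3]{ADHproduct} it is shown that if $(M^m,g)$ and $(M'^d,g')$ have nonnegative scalar curvature and $m,d\geq3$, then
\begin{align}\label{adh}
Y(M\times M',g+g')\geq\frac{Na_N}{(ma_m)^{m/N}(da_d)^{d/N}}\,Y(M,g)^{m/N}\,Y(M',g')^{d/N}.
\end{align}

\begin{theorem}[Sharpness of the product inequality]\label{thm adh}
Let $M$ and $M'$ be closed connected manifolds of dimensions $m,d\geq3$ that admit positive scalar curvature. Then the constant in \eqref{adh} cannot be increased, even if $g$ and $g'$ are required to be Yamabe metrics of positive scalar curvature on these two manifolds.
\end{theorem}

The metrics of Theorem \ref{thm main} have small Yamabe constants, so one might hope to save the equality by assuming that $Y(M,g)$ is close to its maximal value $Y_m$, the Yamabe constant of the round sphere. The next theorem excludes this.

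\begin{theorem}[Optimal symmetry breaking at every level]\label{thm level}
Let $(M,g)$ be closed and connected, of dimension $m\geq3$, with $0<Y(M,g)<Y_m$. For every $\eta>0$ there are an integer $K$ and a Yamabe metric $\bar g$ of positive scalar curvature on $\bar M=M\#K(S^1\times S^{m-1})$ that satisfies \eqref{sharp} and $|Y(\bar M,\bar g)-Y(M,g)|<\eta$. If $g$ is locally conformally flat, so is $\bar g$.
\end{theorem}

For $M=S^1\times S^{m-1}$ this gives locally conformally flat examples whose Yamabe constants approach any prescribed value in $(0,Y_m]$.

All these examples have thin necks. Our last result shows that for $d=1$ no degeneration is needed. In particular, the Einstein condition in Petean's theorem cannot be relaxed to any curvature pinching.

\begin{theorem}[Symmetry breaking near the round sphere]\label{thm round}
For every $m\geq3$ there are Yamabe metrics $\bar g_k$ on $S^m$ that converge in $C^\infty$ to the round metric and satisfy $\cR_1(\bar g_k)<1$.
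\end{theorem}

Here we reduce the problem to the manifold of bubbles, as in \cite{AM,Brendle}. The scalar curvature is lowered by a perturbation that is small in $C^0$, a phenomenon known from the work of Lohkamp \cite{Lohkamp}. The decisive step is an Abel-type formula that writes the square of an $m$-dimensional bubble as an average of squares of $(m+1)$-dimensional bubbles.

\begin{remark}
By \cite{Petean}, none of our counterexamples is Einstein. We make no claim about the special case of the Question in which $g$ is Einstein and $d\geq2$.
\end{remark}

Section \ref{sec 2} contains the semivirial reduction and the proof of Theorem \ref{thm lower}. Theorems \ref{thm main}, \ref{thm adh} and \ref{thm level} are proved in Section \ref{sec 3}, and Theorem \ref{thm round} in Section \ref{sec 4}.

\subsection{Notations and preliminaries}
Throughout, $p:=\frac{2m}{m-2}$, so that $p-2=\frac4{m-2}=\frac{2p}{m}$. On an $m$-manifold we write
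\[
L_g:=-a_m\Delta_g+R_g,\qquad E_g(\phi):=\int\big(a_m|\nabla\phi|^2+R_g\phi^2\big)\,dv_g.
\]
If $\bar g=u^{p-2}g$, then $dv_{\bar g}=u^p\,dv_g$, $L_gu=R_{\bar g}u^{p-1}$ and $E_{\bar g}(\phi)=E_g(u\phi)$ for compactly supported $\phi$. A Yamabe metric of unit volume has $R_g=Y(M,g)$. The unit round metric of $S^m$ is $g_0$, and $Y_n=n(n-1)|S^n|^{2/n}$.

For a nonempty relatively compact open set $B$, let $|B|_g$ be its volume and $\lambda_g(B)$ its first Dirichlet eigenvalue. We will use the Faber--Krahn quantity
\[
\FK_g(B):=a_m\,\lambda_g(B)\,|B|_g^{2/m}.
\]
It is invariant under scaling of $g$ and continuous under uniform convergence of $g$ on $B$.

We collect the standard facts that we need. For (i)--(iv) see \cite{Aubin,LP,Lions,BK}, and for (v) see \cite{Kobayashi,Schoen}.

\begin{lemma}\label{lem known}
Let $(M,g)$ be closed and connected, of dimension $m\geq3$.
\begin{itemize}
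\item[(i)] $Y(M,g)\leq Y_m$, and $Y(M,g)$ is attained by a smooth positive function. It has the same sign as the first eigenvalue of $L_g$. If it is positive, then $L_g$ has a positive Green function $G_g$.
\item[(ii)] $Y(M,\cdot)$ is continuous in the $C^2$-topology and takes negative values.
\item[(iii)] If $0\leq Y(M,g)<Y_m$, then every nonnegative minimizing sequence normalized in $L^p$ has a subsequence that converges in $H^1$ to a positive minimizer. The normalized positive minimizers form a compact subset of $C^2(M)$.
\item[(iv)] Let $g_k\to g$ smoothly, and let $u_k>0$ solve $L_{g_k}u_k=c_ku_k^{p-1}$ on an open set $\Omega$, with bounded constants $c_k$. If $(u_k)_k$ converges in $L^p(\Omega)$, then it converges in $C^\infty_{\rm loc}(\Omega)$.
\item[(v)] The Yamabe constant of the standard product $S^1\times S^{m-1}$ takes every value in $(0,Y_m)$ as the length of the circle varies.
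\end{itemize}
\end{lemma}

One explicit family of metrics on the sphere will be used twice. Write the points of $S^m$ as $y=(\cos\theta,\sin\theta\,\zeta)$ with $\zeta\in S^{m-1}\subset\R^m$. Fix $\beta\in C_c^\infty((0,\pi))\setminus\{0\}$ and let $\kappa:=\zeta_1\pt_{\zeta_2}-\zeta_2\pt_{\zeta_1}$. For $\vare\in\R$ and an integer $k\geq1$ define
\begin{align*}
b_k&:=k^{-1}\beta(\theta)\sin(k\zeta_3)\,\kappa,\qquad g_{\vare,k}:=d\theta^2+\sin^2\theta\,|d\zeta+\vare b_k\,d\theta|^2,\\
V&:=\tfrac14\beta(\theta)^2(\zeta_1^2+\zeta_2^2)(1-\zeta_3^2),\qquad V_k:=2\cos^2(k\zeta_3)\,V.
\end{align*}

\begin{lemma}[Sheared spheres]\label{lem shear}
The metric $g_{\vare,k}$ equals $g_0$ near the poles and has the same volume form as $g_0$. Moreover,
\begin{align}\label{shear}
|\nabla u|^2_{g_{\vare,k}}=|\nabla u|_{g_0}^2-2\vare(\pt_\theta u)(b_ku)+\vare^2(b_ku)^2,\qquad R_{g_{\vare,k}}=m(m-1)-\vare^2V_k.
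\end{align}
\end{lemma}

\begin{proof}
The level sets $\Sigma$ of $\theta$ carry the same metric for all $\vare$, and $\nu:=\nabla\theta=\pt_\theta-\vare b_k$ is their unit normal. This gives all claims except the last one.

The shape operator of $\Sigma$ is $\mathsf A=\cot\theta\,\mathrm{Id}-\vare S$, where $S$ is the symmetric part of $\nabla b_k$ on the unit sphere $S^{m-1}$. Since $\kappa$ is a Killing field, $S$ is the symmetric part of $\beta\cos(k\zeta_3)\nabla\zeta_3\otimes\kappa$. As $\kappa\perp\nabla\zeta_3$, we have $\mathrm{tr}\,S=0$ and $|S|^2=V_k$. Hence, in the formula $R=R_\Sigma-2\nu(\mathrm{tr}\,\mathsf A)-(\mathrm{tr}\,\mathsf A)^2-|\mathsf A|^2$ for the level sets of a distance function, only the last term depends on $\vare$, and it changes by $-\vare^2V_k$.
\end{proof}

\section{The semivirial reduction: Proof of Theorem \ref{thm lower}}\label{sec 2}
In this section $g$ has unit volume, which is no restriction by scaling. Let $\sigma=\sigma(m,d)$ be the best constant in the Gagliardo--Nirenberg inequality
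\begin{align}\label{gn}
\|P\|^2_{L^q(\R^d)}\leq\sigma\,\|\nabla P\|_{L^2(\R^d)}^{2d/N}\,\|P\|_{L^2(\R^d)}^{2m/N}.
\end{align}
We will also use that for $\Lambda_1,\Lambda_2>0$
\begin{align}\label{min}
\min_{\tau>0}\ \tau^{-d/N}(\Lambda_1+\tau\Lambda_2)=c_*\,\Lambda_1^{m/N}\Lambda_2^{d/N},\qquad c_*:=N\,m^{-m/N}d^{-d/N}.
\end{align}

\subsection{Two auxiliary lemmas}

\begin{lemma}[Scale-invariant characterization]\label{lem semivirial}
For every $\omega>0$ we have $\wg_\omega=c_*\sigma^{-1}\omega^{m/N}$ and
\begin{align}\label{semi}
\frac{\gamma_\omega}{\wg_\omega}=\sigma\inf_{u\neq0}\frac{\|\nabla_xu\|_2^{2d/N}\big(\omega^{-1}\|\nabla_yu\|_2^2+\|u\|_2^2\big)^{m/N}}{\|u\|_q^2}.
\end{align}
\end{lemma}

\begin{proof}
Let $u^t(x,y):=t^{d/2}u(tx,y)$ and $T(u):=\|\nabla_yu\|_2^2+\omega\|u\|_2^2$. The quotient defining $\gamma_\omega$ takes at $u^t$ the value
\[
t^{-2d/N}\,\frac{T(u)+t^2\|\nabla_xu\|_2^2}{\|u\|_q^2}.
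\]
It is minimal at the unique $t$ for which $m\|\nabla_xu^t\|_2^2-d\,T(u^t)=0$. On the Nehari manifold of \eqref{nls} this is the vanishing of the semivirial of \cite{Luo,FLZ}. By \eqref{min} we obtain
\[
\gamma_\omega=c_*\inf_{u\neq0}\|\nabla_xu\|_2^{2d/N}\,T(u)^{m/N}\,\|u\|_q^{-2}.
\]
The same argument applies to $y$-independent functions and gives $\wg_\omega=c_*\sigma^{-1}\omega^{m/N}$. Dividing the two formulas proves \eqref{semi}.
\end{proof}

\begin{lemma}[Separated test functions]\label{lem test}
Let $g$ be a Yamabe metric of unit volume with $Y(M,g)>0$. For every nonempty open set $B\subset M$ and every $d\geq1$,
\[
\cR_d(g)\leq\frac{a_N}{a_m}\,\frac{\FK_g(B)}{Y(M,g)}+|B|_g^{2/m}.
\]
\end{lemma}

\begin{proof}
Insert $u=\rho(y)P(x)$ in \eqref{semi}, where $\rho$ is a first Dirichlet eigenfunction of $B$, and optimize in $P$. H\"older's inequality gives $\|\rho\|_2^2\leq|B|_g^{2/N}\|\rho\|_q^2$, and hence
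\[
\frac{\gamma_\omega}{\wg_\omega}\leq\big(\omega^{-1}\lambda_g(B)+1\big)^{m/N}\frac{\|\rho\|_2^2}{\|\rho\|_q^2}\leq\Big(\big(\omega^{-1}\lambda_g(B)+1\big)|B|_g^{2/m}\Big)^{m/N}.
\]
Now take $\omega=Y(M,g)/a_N$.
\end{proof}

\subsection{Proof of Theorem \ref{thm lower}}
\begin{proof}[Proof of Theorem \ref{thm lower}]
Let $u\in C_c^\infty(\R^d\times M)$ and $\phi(y):=\|u(\cdot,y)\|_{L^2_x}$. Apply \eqref{gn} for each $y$, and then H\"older's inequality on $M$ with the exponents $\frac{N-2}{d}$ and $\frac{N-2}{m-2}$. This yields
\begin{align}\label{mixed}
\|u\|_q^2\leq\sigma\,\|\nabla_xu\|_2^{2d/N}\,\|\phi\|_{L^p(M)}^{2m/N}.
\end{align}
The function $\phi$ is Lipschitz and $|\nabla\phi(y)|\leq\|\nabla_yu(\cdot,y)\|_{L_x^2}$. Since $g$ is a Yamabe metric and $Y(M,g)=R$, for $\omega\leq R/a_m$ we have
\[
\|\phi\|_p^2\leq\frac{a_m}{R}\|\nabla\phi\|_2^2+\|\phi\|_2^2\leq\omega^{-1}\|\nabla_yu\|_2^2+\|u\|_2^2.
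\]
Together with \eqref{mixed} and \eqref{semi} this gives $\gamma_\omega\geq\wg_\omega$, and the reverse inequality is trivial. Finally, $\gamma_\omega$ is nondecreasing in $\omega$, so Lemma \ref{lem semivirial} implies
\[
\gamma_{R/a_N}\geq\gamma_{R/a_m}=\wg_{R/a_m}=(a_N/a_m)^{m/N}\,\wg_{R/a_N}.\qedhere
\]
\end{proof}

\section{Optimal symmetry breaking: Proof of Theorems \ref{thm main}, \ref{thm adh} and \ref{thm level}}\label{sec 3}
Lemma \ref{lem test} tells us which metrics to look for.

\begin{definition}[Saturated Yamabe metrics]
A Yamabe metric $g$ of unit volume with $Y(M,g)>0$ is called $\eta$-saturated if there is a nonempty open set $B\subset M$ with
\[
\FK_g(B)\leq(1+\eta)\,Y(M,g)\qquad\text{and}\qquad|B|_g^{2/m}\leq\eta.
\]
\end{definition}

By Lemma \ref{lem test}, an $\eta$-saturated metric satisfies
\begin{align}\label{sat}
\cR_d(g)\leq\frac{a_{m+d}}{a_m}+2\eta\qquad\text{for all }d\geq1.
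\end{align}

\subsection{The limiting profiles}
We call $(X,h,G)$ an \emph{admissible triple with $K$ poles} if the following conditions hold:
\begin{itemize}
\item $X$ is a closed connected $m$-manifold, and $h$ is a Yamabe metric of unit volume with $Y(X,h)>0$.
\item $G=\sum_{j=1}^Kc_jG_h(z_j,\cdot)$, where $c_j>0$ and the $z_j$ are distinct points near which $h$ is conformally flat.
\end{itemize}
To such a triple we associate the manifold
\[
Z:=X\setminus\{z_1,\dots,z_K\},\qquad\hat h:=G^{p-2}h.
\]
The metric $\hat h$ is scalar-flat. By conformal invariance, $\hat h$ and all its constant multiples satisfy
\begin{align}\label{sob}
Y(X,h)\,\|\rho\|_p^2\leq a_m\|\nabla\rho\|_2^2
\end{align}
for compactly supported Lipschitz functions $\rho$ on $Z$.

In a conformal chart centred at $z_j$ we have $\hat h=\tilde G^{p-2}|dz|^2$, where $\tilde G$ is positive, harmonic and unbounded on a punctured ball. By B\^ocher's theorem, $\tilde G=\alpha_j|z|^{2-m}+O(1)$ with $\alpha_j>0$. In the coordinate $\xi=\alpha_j^{2/(m-2)}z/|z|^2$, the $j$-th end of $Z$ therefore has the form
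\begin{align}\label{end}
\hat h=H_j(\xi)^{p-2}|d\xi|^2\quad\text{on }\{|\xi|\geq s_0\},\qquad\lim_{|\xi|\to\infty}H_j(\xi)=1.
\end{align}
For $s>s_0$, let $Z(s)$ be the relatively compact open set obtained by removing $\{|\xi|\geq s\}$ from every end.

We need the following classical estimate of Stampacchia type.

\begin{lemma}[A uniform maximum principle]\label{lem max}
Equip $Z$ with a constant multiple of $\hat h$ and let $\Omega=Z(s)$. Suppose that $v$ is smooth on $\overline\Omega$ and $-a_m\Delta v\leq C_0$ with a constant $C_0>0$. Then for every $\ell>\max_{\pt\Omega}v$,
\[
\max_{\overline\Omega}v\leq\ell+\frac{m+2}{2}\,\frac{C_0}{Y(X,h)}\,|\{v>\ell\}|^{2/m}.
\]
\end{lemma}

\begin{proof}
Put $c:=C_0/Y(X,h)$. For $t\geq\ell$ let $J(t):=\int_\Omega(v-t)_+$ and $\mu(t):=|\{v>t\}|$, so that $J'=-\mu$ almost everywhere. Testing the inequality with $(v-t)_+$ and using \eqref{sob} gives $\|(v-t)_+\|_p^2\leq cJ(t)$. By H\"older's inequality, $J\leq c\mu^{(m+2)/m}$. Hence $-(J^{2/(m+2)})'\geq\frac2{m+2}c^{-m/(m+2)}$ on $(\ell,\max v)$. Integrating over this interval and using $J(\ell)\leq c\mu(\ell)^{(m+2)/m}$ proves the claim.
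\end{proof}

\subsection{The first family: shrinking necks}
The next lemma places a small copy of a given piece of $Z$ inside a Yamabe metric.

\begin{lemma}\label{lem glue}
Let $(X,h,G)$ be admissible with $K$ poles, and let $B\Subset Z$ be open and nonempty. Let $(M,g)$ be closed and connected with $0<Y(M,g)<Y(X,h)$, and put $\bar M:=M\#X\#(K-1)(S^1\times S^{m-1})$. For every $\eta>0$ there are a Yamabe metric $\bar g$ of unit volume on $\bar M$ and an embedding $B\subset\bar M$ such that
\[
|Y(\bar M,\bar g)-Y(M,g)|\leq\eta\,Y(M,g),\qquad|B|_{\bar g}\leq\eta,\qquad\FK_{\bar g}(B)\leq(1+\eta)\,\FK_{\hat h}(B).
\]
If $g$ and $h$ are locally conformally flat, so is $\bar g$.
\end{lemma}

\begin{proof}
The proof has three steps.

\subsubsection*{Step 1: The conformal classes}
We may assume that $g$ is flat on some ball. If $g$ is locally conformally flat, a conformal change achieves this. Otherwise, in normal coordinates, replace $g_{ij}$ by $\delta_{ij}+\chi(\cdot/r)(g_{ij}-\delta_{ij})$, where the cut-off $\chi$ vanishes on the unit ball and equals $1$ outside the ball of radius $2$. As $r\to0$ these metrics converge uniformly to $g$. Their scalar curvatures stay bounded and so converge in $L^{m/2}$. Thus $E_g(\phi)$ changes by $o(1)\|\phi\|_{H^1}^2$, and the Yamabe constant changes by $o(1)$.

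Fix a small $\delta>0$. Since $Y(M,g)<Y(X,h)\leq Y_m$, Lemma \ref{lem known} (iii) provides a flat ball $D\subset M$ such that every normalized positive minimizer $U$ of $(M,g)$ satisfies
\begin{align}\label{osc}
\sup_DU\leq(1+\delta)\inf_DU.
\end{align}
Choose disjoint balls $D_j(r_0)\subset D$ of radius $r_0$ with centres $o_1,\dots,o_K$. For small $\vare>0$ we glue
\[
M\setminus\bigcup_j\overline{D_j(\vare s_0)}\qquad\text{and}\qquad Z(r_0/\vare)
\]
by identifying the point $\xi$ of the $j$-th end with $o_j+\vare\xi$, for $s_0<|\xi|<r_0/\vare$. After composing some of the coordinates $\xi$ with a reflection, so that no handle is twisted, the resulting manifold is $\bar M$. By \eqref{end} we have $\vare^2\hat h=H_j^{p-2}g$ on the overlaps, so $g$ and $\hat h$ define a conformal class on $\bar M$.

Let $\bar g_\vare$ be any Yamabe metric of unit volume in this class, and let $Y_\vare$ be its scalar curvature. We write $\bar g_\vare=u_\vare^{p-2}g$ on the first piece and $\bar g_\vare=v_\vare^{p-2}\vare^2\hat h$ on the second. On the overlaps, $u_\vare=H_jv_\vare$.

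\subsubsection*{Step 2: The volume concentrates on $M$}
Functions that vanish near the points $o_j$ are dense in $H^1(M)$. Therefore $\limsup_{\vare\to0}Y_\vare\leq Y(M,g)$.

Let $\vartheta:\bar M\to[0,\pi/2]$ be equal to $0$ on $Z(\vare^{-1/3})$, equal to $\pi/2$ outside $Z(\vare^{-2/3})$, and affine in $\log|\xi|$ in between. The integral $\int|\nabla\vartheta|^m$ is conformally invariant and is $O(|\log\vare|^{1-m})$. Put $\chi_1:=\sin\vartheta$ and $\chi_2:=\cos\vartheta$, and take all norms with respect to $\bar g_\vare$. Since this metric has unit volume, H\"older's inequality gives
\[
E_{\bar g_\vare}(\chi_1)+E_{\bar g_\vare}(\chi_2)=Y_\vare+a_m\|\nabla\vartheta\|_2^2=Y_\vare+o(1).
\]
By conformal invariance and \eqref{sob},
\[
E_{\bar g_\vare}(\chi_1)=E_g(\chi_1u_\vare)\geq Y(M,g)\|\chi_1\|_p^2,\qquad E_{\bar g_\vare}(\chi_2)\geq Y(X,h)\|\chi_2\|_p^2.
\]
The triangle inequality in $L^{p/2}$ gives $\|\chi_1\|_p^2+\|\chi_2\|_p^2\geq1$. Hence
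\[
Y_\vare+o(1)\geq Y(M,g)+\big(Y(X,h)-Y(M,g)\big)\|\chi_2\|_p^2.
\]
It follows that $Y_\vare\to Y(M,g)$, $\|\chi_2\|_p\to0$ and $\|\chi_1\|_p\to1$, and that $\chi_1u_\vare$ is a minimizing family for $(M,g)$.

By Lemma \ref{lem known} (iii) and (iv), along a sequence $\vare\to0$ the functions $u_\vare$ converge in $C^\infty_{\rm loc}(M\setminus\{o_1,\dots,o_K\})$ to a normalized positive minimizer $U$. For fixed $r\in(0,r_0)$, the set $\Omega_\vare:=Z(r/\vare)$ therefore satisfies
\[
|\Omega_\vare|_{\bar g_\vare}=1-\int_{M\setminus\bigcup_jD_j(r)}u_\vare^p\,dv_g\ \longrightarrow\ \int_{\bigcup_jD_j(r)}U^p\,dv_g.
\]
We fix $r$ so small that, for all small $\vare$ in the sequence,
\begin{align}\label{small}
\frac{m+2}{2}\,|\Omega_\vare|_{\bar g_\vare}^{2/m}<\delta(1-\delta)^{p-2}.
\end{align}

\subsubsection*{Step 3: The profile on $Z$}
Let $\mu_0:=\inf_DU$. On $\pt\Omega_\vare$ we have $v_\vare=u_\vare/H_j=U+o(1)$. So for small $\vare$, \eqref{osc} gives
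\[
(1-\delta)\mu_0\leq v_\vare\leq(1+2\delta)\mu_0\qquad\text{on }\pt\Omega_\vare,
\]
and also $0<Y_\vare\leq Y(X,h)$. With respect to the scalar-flat metric $\vare^2\hat h$ we have $-a_m\Delta v_\vare=Y_\vare v_\vare^{p-1}$. Thus $v_\vare$ is superharmonic, and $v_\vare\geq(1-\delta)\mu_0$ on $\Omega_\vare$.

Let $\Lambda:=\max_{\overline{\Omega}_\vare}v_\vare$ and suppose that $\ell:=(1-\delta)\Lambda>\max_{\pt\Omega_\vare}v_\vare$. By Chebyshev's inequality, $\{v_\vare>\ell\}$ has volume at most $\ell^{-p}|\Omega_\vare|_{\bar g_\vare}$ with respect to $\vare^2\hat h$. Lemma \ref{lem max} with $C_0=Y(X,h)\Lambda^{p-1}$ then gives
\[
\delta\Lambda\leq\frac{m+2}{2}\,\Lambda^{p-1}\ell^{-(p-2)}|\Omega_\vare|_{\bar g_\vare}^{2/m},
\]
which contradicts \eqref{small}. We conclude that
\[
1-\delta\leq\frac{v_\vare}{\mu_0}\leq\frac{1+2\delta}{1-\delta}\qquad\text{on }\Omega_\vare.
\]
For small $\vare$ we have $B\subset\Omega_\vare$. On $B$, the metric $\bar g_\vare$ thus agrees with $\mu_0^{p-2}\vare^2\hat h$ up to a factor $1+O(\delta)$. Hence $\FK_{\bar g_\vare}(B)\leq(1+C(m)\delta)\FK_{\hat h}(B)$ and $|B|_{\bar g_\vare}=O(\vare^m)$. The lemma follows by choosing first $\delta$ and then $\vare$ small.
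\end{proof}

\subsection{The second family: almost constant Green functions}
By \eqref{sob} and H\"older's inequality we always have $\FK_{\hat h}(B)\geq Y(X,h)$. We now show that this bound is almost attained when $G$ is almost constant.

\begin{lemma}\label{lem flat}
Let $(X_k,h_k,G_k)$ be admissible triples with $|\{|G_k-1|>t\}|_{h_k}\to0$ for every $t>0$. Then for every $\eta>0$ and all large $k$ there is a nonempty open set $B_k\Subset Z_k$ with $\FK_{\hat h_k}(B_k)\leq(1+\eta)\,Y(X_k,h_k)$.
\end{lemma}

\begin{proof}
We omit the index $k$. Fix $\tau\in(0,1)$ and put
\[
B:=\{G<1/\tau\}\Subset Z,\qquad\rho:=(G^{-1}-\tau)_+\in H_0^1(B).
\]
Testing $L_hG=0$ with $\rho$ and using $R_h=Y(X,h)$, we find
\[
a_m\int_B|\nabla\rho|_{\hat h}^2\,dv_{\hat h}=a_m\int_B\frac{|\nabla G|_h^2}{G^2}\,dv_h=Y(X,h)\int_BG\rho\,dv_h\leq Y(X,h).
\]
Moreover, as $k\to\infty$,
\[
\int_B\rho^2\,dv_{\hat h}=\int_XG^{p-2}(1-\tau G)_+^2\,dv_h\to(1-\tau)^2,\qquad|B|_{\hat h}=\int_{\{G<1/\tau\}}G^p\,dv_h\to1.
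\]
Indeed, both integrands are bounded functions of $G$ that are continuous at $G=1$, and $h$ has unit volume. Thus $\FK_{\hat h}(B)\leq\big((1-\tau)^{-2}+o(1)\big)Y(X,h)$. It remains to take $\tau$ small.
\end{proof}

There are two ways to make $G$ almost constant. One can let the operator $L_h$ become almost singular, or one can spread many poles over $X$. In the second case the ends of $Z$ absorb like the small holes in the crushed ice problem \cite{RT}.

\begin{lemma}\label{lem examples}
The hypothesis of Lemma \ref{lem flat} can be satisfied in each of the following ways:
\begin{itemize}
\item[(i)] $X_k=S^m$, each $G_k$ has one pole, and $Y(X_k,h_k)\to0$.
\item[(ii)] $X_k=S^1\times S^{m-1}$, and $h_k=h$ is a fixed locally conformally flat metric whose Yamabe constant is any prescribed number in $(0,Y_m)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{lem shear}, the total scalar curvature of $g_{\vare,1}$ is negative for large $\vare$. So the continuous function $\vare\mapsto Y(S^m,g_{\vare,1})$ has a first positive zero $\vare_*$. The conformal Laplacian $L_*$ of $g_{\vare_*,1}$ has first eigenvalue zero. Its kernel is spanned by a positive function $\varphi_*$ with $\|\varphi_*\|_p=1$.

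Let $0<\vare_k\uparrow\vare_*$, and let $\varphi_k$ be normalized positive minimizers for $g_{\vare_k,1}$. They are bounded in $H^1$ and form a minimizing sequence for $g_{\vare_*,1}$. By Lemma \ref{lem known}, $\varphi_k\to\varphi_*$ smoothly along a subsequence.

Let $z$ be the north pole and fix $z'\neq z$. Let $\Gamma_k$ be the multiple of the Green function of $g_{\vare_k,1}$ with pole $z$ for which $\Gamma_k(z')=\varphi_*(z')$. By Harnack's inequality, a subsequence converges smoothly on compact subsets of $S^m\setminus\{z\}$ to a positive solution of $L_*\Gamma_*=0$. The metric is round near $z$, so B\^ocher's theorem gives $L_*\Gamma_*=c\,\delta_z$ in the sense of distributions. Testing with $\varphi_*$ shows that $c=0$, and hence $\Gamma_*=\varphi_*$.

Now put $h_k:=\varphi_k^{p-2}g_{\vare_k,1}$ and $G_k:=\Gamma_k/\varphi_k$. These triples are admissible, the metrics $h_k$ converge smoothly, and $G_k\to1$ locally uniformly away from $z$. This proves (i).

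(ii) By Lemma \ref{lem known} (v), there is a Yamabe metric $h$ of unit volume on $X=S^1\times S^{m-1}$ that is conformal to a standard product and has the prescribed Yamabe constant. From $L_h1=Y(X,h)$ we get
\[
1=Y(X,h)\int_XG_h(z,\cdot)\,dv_h(z).
\]
The map $z\mapsto G_h(z,\cdot)$ is continuous from $X$ to $L^1(X)$. So the Riemann sums $G_k$ of this integral converge to $1$ in $L^1(X)$ as the mesh tends to zero.
\end{proof}

\subsection{Proof of Theorems \ref{thm main}, \ref{thm adh} and \ref{thm level}}

\begin{proof}[Proof of Theorem \ref{thm main}]
Let $\eta\in(0,1)$. By Lemma \ref{lem known} (ii), every sufficiently small positive number is the Yamabe constant of a metric on $M$. Lemmas \ref{lem flat} and \ref{lem examples} (i) therefore provide an admissible triple $(S^m,h,G)$ with one pole, a set $B\Subset Z$ and a metric $g$ on $M$ such that, with $X=S^m$,
\begin{align}\label{choice}
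\FK_{\hat h}(B)\leq(1+\eta)\,Y(X,h),\qquad0<Y(M,g)<Y(X,h)\leq(1+\eta)\,Y(M,g).
\end{align}
Lemma \ref{lem glue} gives a Yamabe metric $\bar g$ of unit volume on $\bar M=M\#S^m\cong M$ with $|B|_{\bar g}\leq\eta$ and
\[
\FK_{\bar g}(B)\leq(1+\eta)^3\,Y(M,g)\leq\frac{(1+\eta)^3}{1-\eta}\,Y(\bar M,\bar g).
\]
Since $\eta$ is arbitrary, $M$ carries $\eta'$-saturated Yamabe metrics for every $\eta'>0$. Now \eqref{sharp} follows from \eqref{sat}. By \eqref{ratio}, the last statement follows from \eqref{sharp} with $\eta<(m-1)^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm adh}]
By the previous proof there are $\eta$-saturated metrics $g$ on $M$ and $g'$ on $M'$, with sets $B$ and $B'$. Put $\Lambda_1:=a_N\lambda_g(B)+Y(M,g)$ and $\Lambda_2:=a_N\lambda_{g'}(B')+Y(M',g')$. Then
\[
\Lambda_1|B|_g^{2/m}\leq\Big(\frac{a_N}{a_m}+2\eta\Big)Y(M,g),\qquad\Lambda_2|B'|_{g'}^{2/d}\leq\Big(\frac{a_N}{a_d}+2\eta\Big)Y(M',g').
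\]
Test the Yamabe quotient of $g+\tau^{-1}g'$ with the product of the two first Dirichlet eigenfunctions. By H\"older's inequality,
\[
Y(M\times M',g+\tau^{-1}g')\leq\tau^{-d/N}(\Lambda_1+\tau\Lambda_2)\big(|B|_g|B'|_{g'}\big)^{2/N}.
\]
For the optimal $\tau$ in \eqref{min}, the right-hand side is at most
\[
c_*\Big(\frac{a_N}{a_m}+2\eta\Big)^{m/N}\Big(\frac{a_N}{a_d}+2\eta\Big)^{d/N}Y(M,g)^{m/N}\,Y(M',\tau^{-1}g')^{d/N}.
\]
As $\eta\to0$, the prefactor tends to the constant in \eqref{adh}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm level}]
Now $g$ is given. Since $Y(M,g)<Y_m$, Lemmas \ref{lem flat} and \ref{lem examples} (ii) provide a locally conformally flat admissible triple on $X=S^1\times S^{m-1}$, with some number $K$ of poles, and a set $B$ such that \eqref{choice} holds. In this case $\bar M=M\#K(S^1\times S^{m-1})$. We apply Lemma \ref{lem glue} and conclude as in the proof of Theorem \ref{thm main}.
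\end{proof}

\section{Symmetry breaking near the round sphere: Proof of Theorem \ref{thm round}}\label{sec 4}
In this section $d=1$, and integrals over $S^m$ are taken with respect to $dv_{g_0}$. Let
\[
\cU:=\Big\{\big(\sqrt{1+|e|^2}+e\cdot y\big)^{-\frac{m-2}{2}}:e\in\R^{m+1}\Big\}
\]
be the set of bubbles, that is, of positive functions $U$ for which $g_U:=U^{p-2}g_0$ is a unit round metric. They satisfy $\int U^p=|S^m|$ and $E_{g_0}(U)=E_*:=m(m-1)|S^m|$. Also $\int U^2\to0$ as $|e|\to\infty$. With $V$ and $V_k$ as in Lemma \ref{lem shear}, define
\[
F(U):=\int VU^2,\qquad F_k(U):=\int V_kU^2.
\]
Both functionals attain their maxima on $\cU$. By the Riemann--Lebesgue lemma, $V_k\to V$ weakly-$*$ in $L^\infty$. Since $\{U^2:U\in\cU\}$ is precompact in $L^1$, it follows that $F_k\to F$ uniformly on $\cU$.

We now specify $\beta$. Take $U_*\in\cU$ with $U_*^2>2$ at the north pole. Choose $\beta$ with $\beta(\pi-\theta)=\beta(\theta)$, supported so close to the endpoints of $(0,\pi)$ that $U_*^2>2$ on the northern half of the support of $V$. Then $V$ is even and $F(U_*)>F(1)$. The only even bubble is the constant $1$. Consequently,
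\begin{align}\label{two}
\text{if $U$ maximizes $F$, then $U'(y):=U(-y)$ is a different maximizer.}
\end{align}
Finally, put $\vare_k:=\exp(-k)$, $\delta_k:=\vare_k/k$ and $g_k:=g_{\vare_k,k}$. Then $g_k\to g_0$ smoothly, $\vare_k^2\leq\delta_k$ and $\delta_k^2=o(\vare_k^2)$.

\subsection{The Yamabe metrics conformal to $g_k$}
Let $u_k>0$ be a Yamabe minimizer of $g_k$ with $\int u_k^p=|S^m|$, and let $\bar g_k:=u_k^{p-2}g_k$.

\begin{lemma}\label{lem expansion}
Along a subsequence there are $U_k\in\cU$, converging to a maximizer $U$ of $F$, such that $\|u_k-U_k\|_{H^1}=O(\delta_k)$ and $\bar g_k\to g_U$ smoothly. For the metric $\bar g_k$ we have
\begin{align}\label{reduced}
\wY(\R\times S^m)=Y_{m+1}\Big(1-\frac{\vare_k^2\,F(U)}{(m^2-1)|S^m|}+o(\vare_k^2)\Big).
\end{align}
\end{lemma}

\begin{proof}
By Lemma \ref{lem shear}, uniformly on bounded subsets of $H^1$,
\[
E_{g_k}(u)=E_{g_0}(u)+\vare_k\mathcal B_k(u)-\vare_k^2\int V_ku^2+O(\delta_k^2),\qquad\mathcal B_k(u):=-2a_m\int(\pt_\theta u)(b_ku).
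\]
The quadratic form $\mathcal B_k$ has norm $O(1/k)$ on $H^1$, and it vanishes on $\cU$. Indeed, $\mathcal B_k(U)$ is the derivative at $\vare=0$ of the total scalar curvature of $U^{p-2}g_{\vare,k}$. This is a volume-preserving variation of the Einstein metric $g_U$.

The set $\cU$ and the sequence $(u_k)_k$ are bounded in $H^1$. Testing with bubbles gives
\begin{align}\label{up}
E_{g_k}(u_k)\leq E_*-\vare_k^2\max F_k+C\delta_k^2.
\end{align}
The Bianchi--Egnell inequality \cite{BE}, transferred to the sphere, implies $E_{g_0}(u)-E_*\geq c\,\mathrm{dist}_{H^1}(u,\cU)^2$ for all $u\geq0$ with $\int u^p=|S^m|$, where $c=c(m)>0$. Choose $U_k\in\cU$ such that $w_k:=u_k-U_k$ has norm at most $2\,\mathrm{dist}_{H^1}(u_k,\cU)$. Then
\begin{align}\label{low}
E_{g_k}(u_k)\geq E_*+\frac c4\|w_k\|_{H^1}^2-C\delta_k\|w_k\|_{H^1}-\vare_k^2F_k(U_k)-C\delta_k^2.
\end{align}
Comparing \eqref{up} and \eqref{low}, we find $\|w_k\|_{H^1}=O(\delta_k)$ and $F_k(U_k)=\max F_k+O(k^{-2})$. So a subsequence of $(U_k)_k$ converges to a maximizer $U$ of $F$, and $u_k\to U$ smoothly by Lemma \ref{lem known} (iv). The same two inequalities give
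\[
\frac{Y(S^m,g_k)}{Y_m}=\frac{E_{g_k}(u_k)}{E_*}=1-\frac{\vare_k^2F(U)}{m(m-1)|S^m|}+o(\vare_k^2).
\]
By Lemma \ref{lem semivirial}, for a Yamabe metric $\wY(\R\times S^m)$ is a dimensional constant times the power $\frac m{m+1}$ of its Yamabe constant. For $g_0$ it equals $Y_{m+1}$, because $\sech^2x\,(dx^2+g_0)$ is the unit round sphere with two points removed. This proves \eqref{reduced}.
\end{proof}

\subsection{A superposition formula for bubbles}
By a \emph{height function} of a unit round metric on $S^m$ we mean a coordinate function of an isometry onto the unit sphere of $\R^{m+1}$. Let $U$ be as in Lemma \ref{lem expansion} and $U'$ as in \eqref{two}. The metrics $g_U$ and $g_{U'}$ are conformal, round and different. Hence there are a number $A_0>1$ and a height function $f$ of $g_U$ such that
\begin{align}\label{quotient}
\Big(\frac{U'}{U}\Big)^2=\Big(\frac{\sqrt{A_0^2-1}}{A_0+f}\Big)^{m-2}.
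\end{align}
Put $I_j:=\int_\R\sech^jx\,dx$, and recall that $I_jI_{j+1}=2\pi/j$ and $I_{j+2}=\frac{j}{j+1}I_j$. For $A>1$ define
\[
\Phi_A(x,y):=\Big(\frac{\sqrt{A^2-1}}{A\cosh x+f(y)}\Big)^{\frac{m-1}{2}},\qquad W_A(y):=\frac1{I_{m-1}}\int_\R\Phi_A(x,y)^2\,dx.
\]
The function $f\sech x$ is a height function of the round metric $\sech^2x\,(dx^2+g_U)$ in dimension $m+1$. Therefore $\Phi_A^{4/(m-1)}(dx^2+g_U)$ is again the unit round $S^{m+1}$ with two points removed.

\begin{lemma}\label{lem abel}
There is $A>1$ such that $\int VU^2W_A>F(U)$.
\end{lemma}

\begin{proof}
We substitute $s=A\cosh x$ and use $\int_{A_0}^s\frac{2A\,dA}{\sqrt{(s^2-A^2)(A^2-A_0^2)}}=\pi$. By Fubini's theorem,
\[
\int_{A_0}^\infty\int_\R(A\cosh x+f)^{1-m}\,dx\,\frac{A\,dA}{\sqrt{A^2-A_0^2}}=\pi\int_{A_0}^\infty(s+f)^{1-m}\,ds=\frac{\pi}{m-2}(A_0+f)^{2-m}.
\]
Now substitute $A=A(t)$, where $A(t)^2-1=(A_0^2-1)\cosh^2t$. In view of \eqref{quotient}, the identity becomes
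\begin{align}\label{abel}
\Big(\frac{U'}{U}\Big)^2=\frac{2}{I_{m-2}}\int_0^\infty W_{A(t)}\,\sech^{m-2}t\,dt.
\end{align}
The measure on the right-hand side has total mass one.

Let $\mathsf F(A):=\int VU^2W_A$. Multiplying \eqref{abel} by $VU^2$ and integrating, we see that $F(U')=F(U)$ is an average of $\mathsf F$ over $(A_0,\infty)$ with a positive density. If the lemma were false, $\mathsf F$ would be equal to $F(U)$ on this interval. Since $\mathsf F$ is real analytic, it would then be equal to $F(U)>0$ on all of $(1,\infty)$.

However, $\mathsf F(A)\to0$ as $A\downarrow1$. Indeed, $\Phi_A$ is bounded in $L^q$ and tends to zero almost everywhere, so it tends to zero in $L^2(\{|x|\leq1\})$. For $|x|\geq1$ we have $\Phi_A^2\leq C(A^2-1)^{(m-1)/2}\sech^{m-1}x$. This contradiction proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm round}}
\begin{proof}[Proof of Theorem \ref{thm round}]
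Fix $A$ as in Lemma \ref{lem abel}. Choose height functions $f_k$ of $g_{U_k}$ that converge smoothly to $f$, and define $\Psi_k$ like $\Phi_A$, with $f_k$ in place of $f$. For $u\in H^1(S^m)$, a continuous metric $\mathsf g$ and a continuous function $\mathsf R$ on $S^m$, set
\[
\cJ_k(u,\mathsf g,\mathsf R):=\frac{\iint a_{m+1}\big(u^2|\nabla_y\Psi_k|_{\mathsf g}^2+|u|^p(\pt_x\Psi_k)^2\big)+a_m\langle\nabla_y(u\Psi_k^2),\nabla u\rangle_{\mathsf g}+\mathsf Ru^2\Psi_k^2}{\big(\iint|u|^p\Psi_k^q\big)^{2/q}},
\]
where the integrals are taken with respect to $dx\,dv_{g_0}$. Suppose that $u>0$ and $\mathsf g$ are smooth, $dv_{\mathsf g}=dv_{g_0}$ and $\mathsf R=R_{\mathsf g}$. Then $\cJ_k$ is the Yamabe quotient of $\Psi_k$ for the metric $dx^2+u^{p-2}\mathsf g$. Equivalently, it is the normalized total scalar curvature of $\Psi_k^{4/(m-1)}(dx^2+u^{p-2}\mathsf g)$.

At the point $\mathsf p_k:=(U_k,g_0,m(m-1))$ this metric is round, so $\cJ_k(\mathsf p_k)=Y_{m+1}$. Being Einstein, the metric is critical for the normalized total scalar curvature. No boundary terms arise at $x=\pm\infty$, since $\Psi_k$ decays exponentially together with its derivatives. Hence the derivative of $\cJ_k$ at $\mathsf p_k$ vanishes in the direction $(u_k-U_k,0,0)$. It also vanishes in the direction $(0,\dot g_k,0)$, where $\dot g_k:=\pt_\vare g_{\vare,k}|_{\vare=0}$, because by \eqref{shear} the scalar curvature of $g_{\vare,k}$ does not change to first order in $\vare$.

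The functional $\cJ_k$ is of class $C^2$ on a ball of fixed radius around $\mathsf p_k$ in $H^1\times C^0\times C^0$, with bounds independent of $k$. The point $(u_k,g_k,R_{g_k})$ has distance $O(\delta_k)$ from $\mathsf p_k$, and $g_k-g_0=\vare_k\dot g_k+O(\delta_k^2)$ in $C^0$. Taylor's formula therefore gives
\begin{align*}
\cJ_k(u_k,g_k,R_{g_k})&=Y_{m+1}-\frac{\vare_k^2}{|S^{m+1}|^{2/q}}\iint V_kU_k^2\Psi_k^2+O(\delta_k^2)\\
&=Y_{m+1}-\frac{\vare_k^2\,I_{m-1}}{|S^{m+1}|^{2/q}}\int VU^2W_A+o(\vare_k^2).
\end{align*}
Since $|S^{m+1}|=I_{m+1}|S^m|$, we have
\[
Y_{m+1}|S^{m+1}|^{2/q}=m(m+1)|S^{m+1}|=(m^2-1)\,I_{m-1}|S^m|.
\]
The function $\Psi_k$ belongs to $H^1(\R\times S^m)$ and is thus an admissible test function. For the metric $\bar g_k$ we conclude that
\[
Y(\R\times S^m)\leq Y_{m+1}\Big(1-\frac{\vare_k^2\int VU^2W_A}{(m^2-1)|S^m|}+o(\vare_k^2)\Big).
\]
By Lemma \ref{lem abel}, for large $k$ this is strictly smaller than \eqref{reduced}. Hence $\cR_1(\bar g_k)<1$. Finally, $\bar g_k\to g_U$ smoothly, and pulling back by a fixed M\"obius transformation turns the limit into $g_0$.
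\end{proof}

\end{document}
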